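\documentclass[a4paper,11pt]{amsart}
\usepackage[scale=0.8,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\sV}{\mathsf V}
\newcommand{\sw}{\mathsf w}
\newcommand{\Sig}{\mathrm{Sig}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[The critical point of non-directed polymers]{Non-directed polymers in random environment:\\ the second moment determines the critical point}
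\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the non-directed polymer at fixed temperature in any dimension $d\ge2$. A simple random walk on $\Z^d$ is weighted by $\exp(\beta\sum_{x\in\cR_N}(\omega_x-h))$, where $\cR_N$ is its range and the $\omega_x$ are i.i.d. Whenever the annealed free energy is positive, we prove that the quenched free energy equals it \emph{if and only if} the second moment of the normalized partition function grows subexponentially. The critical point therefore depends on the environment only through the variance of the Boltzmann weight, in contrast with directed polymers. An explicit bound on the threshold shows that the weak disorder phase conjectured by Berger, Torri and Wei for $d\ge5$ and $h=\bbE[\omega_0]$ does not exist. For $d\ge5$ and a small annealed reward per site, we show that the threshold is non-degenerate, and that weak disorder and diffusive scaling hold up to and including the critical point.
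\\[0.1cm]
\textit{2020 Mathematics Subject Classification}: 82D60, 60K37, 82B44.
\\
\textit{Keywords}: Random polymer, Range, Weak and strong disorder, Second moment, Pattern theorem.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{non-directed polymer} is a random walk on $\Z^d$ which collects a random reward at each site, on its first visit only. It was introduced by Huang \cite{H19} and is well understood in dimension one \cite{BHTW,Bou}. For $d\ge2$, Berger, Torri and Wei \cite{BTW} obtained the phase diagram when the environment has a power tail of exponent $\alpha<d$, so that a few very large rewards dictate the trajectory; see also \cite{TW}. For light tails, \cite{H19} treats couplings that vanish as the length grows.

At fixed temperature, the basic question is whether the model passes from weak to strong disorder, and where. It is raised in \cite[\S2.5]{BTW}, where a weak disorder phase is conjectured for $d\ge5$. We show that the transition takes place exactly where the second moment method stops working. The corresponding statement is false for directed polymers.

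\subsection{The non-directed polymer model}
Let $d\ge2$. Under $\bP$, let $S$ be the simple random walk started from $0$, with range $\cR_N=\{S_0,\dots,S_N\}$. Under $\bbP$, let $(\omega_x)_{x\in\Z^d}$ be i.i.d.\ and non-constant. For $\beta>0$ and $h\in\mathbb R$ the polymer measure is
\[
\frac{\mathrm d\bP^{\omega,h}_{N,\beta}}{\mathrm d\bP}=\frac1{Z^{\omega,h}_{N,\beta}}\exp\Big(\sum_{x\in\cR_N}\beta(\omega_x-h)\Big),
\]
where $Z^{\omega,h}_{N,\beta}$ is the normalizing constant. We assume that $\lambda(t):=\log\bbE[e^{t\omega_0}]$ is finite for all $t\le\beta$, and we set
\[
\eta_x=e^{\beta\omega_x-\lambda(\beta)},\qquad \kappa=\lambda(\beta)-\beta h,\qquad \gamma=\log\bbE[\eta_0^2]=\lambda(2\beta)-2\lambda(\beta)\in(0,\infty].
\]
Then $\bbE[Z^{\omega,h}_{N,\beta}]=\bE[e^{\kappa|\cR_N|}]$. If $\kappa\le0$, the quenched and annealed free energies both vanish, as one sees by confining the walk to a large box. \emph{We assume throughout that $\kappa>0$.} This includes the choice $h=\bbE[\omega_0]$ made in \cite{BTW}.

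The annealed polymer is the self-repelling walk with law $\mathrm d\bP_N\propto e^{\kappa|\cR_N|}\mathrm d\bP$, and the normalized partition function is
\[
W_N=\frac{Z^{\omega,h}_{N,\beta}}{\bbE[Z^{\omega,h}_{N,\beta}]}=\bE_N\Big[\prod_{x\in\cR_N}\eta_x\Big].
\]

\begin{definition}
\emph{Weak disorder} holds if $(W_N)$ is uniformly integrable and $(\log W_N)$ is tight. \emph{Very strong disorder} holds if there is $\eps>0$ such that $\bbP(W_N>e^{-\eps N})\le e^{-\eps N}$ for all large $N$.
\end{definition}

\subsection{Heuristics for the phase diagram}
Suppose that the polymer folds into a large box of volume $V$ and fills it with a small density $\nu$. Its strands overlap on about $\nu^2V/2$ sites. Such boxes should therefore occur along an annealed trajectory with frequency at least $e^{-\kappa\nu^2V/2}$.

The mean of $W_N$ is carried by environments that are tilted along the trajectory, and a folded box leaves a visible trace in them. Under $\bbP$ this trace has probability about $e^{-\Sigma\nu^2V/2}$, where $\Sigma$ is the best signal-to-noise ratio of a local statistic. If $\Sigma$ is much larger than $\kappa$, a typical environment does not contain enough such boxes, and $W_N$ decays exponentially.

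We are free to let $\nu\downarrow0$. In this limit the trace is a small perturbation of $\bbP$, so $\Sigma$ is a $\chi^2$-divergence, that is, a second moment. It is infinite as soon as the second moment of $W_N$ grows exponentially.

\subsection{Definition of the second moment threshold}
If $\cR_N,\cR'_N$ are the ranges of two independent annealed polymers, then $\bbE[W_N^2]=\bE_N^{\otimes2}[e^{\gamma|\cR_N\cap\cR_N'|}]$. For $t\ge0$ put
\[
\Phi(t)=\limsup_{N\to\infty}\frac1N\log\bE_N^{\otimes2}\big[e^{t|\cR_N\cap\cR'_N|}\big],\qquad
\gamma_c=\gamma_c(d,\kappa)=\sup\{t\ge0:\Phi(t)=0\}.
\]
The function $\Phi$ is non-decreasing and $1$-Lipschitz, so $\Phi(t)=0$ if and only if $t\le\gamma_c$. The definition of $\gamma_c$ does not involve the environment.

\section{Main results}

\subsection{The critical point in any dimension}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\kappa>0$.
\begin{itemize}
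\item[(i)] If $\gamma\le\gamma_c(d,\kappa)$, then $\frac1N\log W_N\to0$ almost surely.
\item[(ii)] If $\gamma>\gamma_c(d,\kappa)$, then very strong disorder holds.
\end{itemize}
\end{theorem}

Thus, for a given $\kappa$, two environments with the same value of $\bbE[\eta_0^2]$ are in the same phase. By H\"older's inequality, in case (ii) $\bbE[W_N^p]$ grows exponentially for every $p>1$. All moments of order $p\in(1,2]$ therefore have the same threshold.

\begin{theorem}\label{thm:bound}
For all $d\ge2$ and $\kappa>0$ we have $\gamma_c(d,\kappa)\le\kappa$.
\end{theorem}

\begin{corollary}\label{cor}
In every dimension $d\ge2$, very strong disorder holds whenever
\[
3\lambda(\beta)-\lambda(2\beta)<\beta h<\lambda(\beta).
\]
In particular it holds in the following cases:
\begin{itemize}
\item $h=\bbE[\omega_0]$ and $\beta>0$ is small enough;
\item $h=\bbE[\omega_0]$, the environment is Gaussian, and $\beta>0$ is arbitrary;
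\item $\eta_0$ has infinite variance, and $h<\lambda(\beta)/\beta$ is arbitrary.
\end{itemize}
\end{corollary}

Indeed, the displayed condition reads $\gamma>\kappa>0$. For $h=\bbE[\omega_0]$ we have $\gamma/\kappa\to2$ as $\beta\downarrow0$, and $\gamma=2\kappa$ in the Gaussian case. So the weak disorder phase predicted in \cite[\S2.5]{BTW}, for $d\ge5$, $h=\bbE[\omega_0]$ and small $\beta$, does not exist in any dimension.

\subsection{Weak disorder up to the critical point}
When the annealed polymer has mean-field behaviour, Theorem~\ref{thm:main} becomes a dichotomy between weak and very strong disorder. Following \cite{BTW}, we say that the transversal fluctuations are of order $\sqrt N$ if the following holds. For every $\eps>0$ there is $\delta>0$ such that, for large $N$ and with $\bbP$-probability at least $1-\eps$,
\[
\bP^{\omega,h}_{N,\beta}\big(\delta\sqrt N\le\max_{n\le N}|S_n|\le\delta^{-1}\sqrt N\big)\ge1-\eps .
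\]

\begin{theorem}\label{thm:weak}
Let $d\ge5$. There is $\kappa_0(d)>0$ such that, for $0<\kappa\le\kappa_0$:
\begin{itemize}
\item[(i)] for every $\gamma\le\gamma_c(d,\kappa)$, weak disorder holds and the transversal fluctuations are of order $\sqrt N$;
\item[(ii)] $\gamma_c(d,\kappa)>0$, so that both phases are non-empty.
\end{itemize}
\end{theorem}

\subsection{Comparison with directed polymers and earlier work}
For directed polymers in transversal dimension at least three \cite{C17}, weak disorder extends strictly beyond the $L^2$ region \cite{BT10,BS10}, and it can hold for weights of infinite variance \cite{V21}. No formula for the critical point is known. Theorem~\ref{thm:main} shows that the picture changes when the polymer is able to fold. Junk and Lacoin \cite{JL} proved for directed polymers that strong disorder implies very strong disorder, and that the critical point lies in the weak disorder phase. Theorems~\ref{thm:main} and~\ref{thm:weak} give the analogous statements here, by a different mechanism.

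Letting $\kappa\to\infty$ gives the self-avoiding walk in random environment. For that model Le Doussal and Machta \cite{LDM} predicted a transition when $d>4$. Lacoin \cite{L1,L2} proved that the quenched and annealed connective constants of a percolation cluster differ for $d=2$, and for large $d$ at strong dilution; see also \cite{CS}.

Our proof borrows several ideas. That a walk reveals itself in a scenery through the boxes it fills densely is due to N.~Berger and Peres \cite{BP}, who used a linear statistic for the simple random walk. Polynomial statistics are used for changes of measure in \cite{GLT,BL}. The insertion argument of Section~\ref{sec:negl} is a quantitative form of Kesten's pattern theorem \cite{K63}, and the count of bright sites there is a greedy lattice animal bound \cite{CGGK}. Theorem~\ref{thm:main}(i) is the standard combination of a second moment bound with concentration. The main new step is Proposition~\ref{prop:snr}, which bounds the signal-to-noise ratio of \emph{every} local polynomial statistic with non-negative coefficients unless very strong disorder holds.

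\subsection{Further comments and conjectures}
We expect that $\gamma_c(d,\kappa)\sim\kappa$ as $\kappa\downarrow0$ when $d\ge5$, so that Corollary~\ref{cor} is sharp to first order. We prove only the upper bound. We do not evaluate $\gamma_c$ for $d\le4$, and we do not determine the wandering exponent under very strong disorder. Our gluing arguments need $\kappa<\infty$, so the strictly self-avoiding walk is not covered.

\subsection{Organization of the rest of the paper}
Section~\ref{sec:prel} sets up path weights, folded loops and test statistics. Section~\ref{sec:negl} identifies two families of trajectories that contribute negligibly to $W_N$. Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:bound}, using no information on the critical behaviour of the annealed polymer. Section~\ref{sec:weak} proves Theorem~\ref{thm:weak}(i). The appendices concern only the annealed model: Appendix~\ref{app:lace} collects lace expansion estimates, and Appendix~\ref{app:int} proves Theorem~\ref{thm:weak}(ii).

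\section{Path weights, folded loops and tests}\label{sec:prel}

We write $|x|$ for the supremum norm and $\Lambda_L=\{x\in\Z^d:|x|\le L\}$. Unless stated otherwise, the constants $c,C>0$ depend only on $d$ and $\kappa$, and may change from line to line.

\subsection{Weights}
A nearest-neighbour path $w=(w_0,\dots,w_n)$ has length $|w|=n$ and range $\cR(w)$. A \emph{loop} is a path from $0$ to $0$. Put $q=e^{-\kappa}$ and
\[
\rho(w)=z^{|w|}q^{|w|+1-|\cR(w)|},\qquad \rho(\cG)=\sum_{w\in\cG}\rho(w).
\]
This weight is invariant under translations and time reversal. The exponent of $q$ counts the steps to sites already visited, so the weight of a concatenation is at most the product of the weights. Hence the total weight $c_n$ of $n$-step paths from $0$ is submultiplicative. We choose $z$ so that $c_n^{1/n}\to1$. Then
\[
1\le c_n=e^{o(n)},\qquad \bP_n(w)=\rho(w)/c_n .
\]
Conversely, suppose that $w$ consists of the steps of $w^1,\dots,w^k$, possibly reversed, and of $J$ further steps. Put $O=\sum_{i<j}|\cR(w^i)\cap\cR(w^j)|$. Since $|\cR(w)|\ge\sum_i|\cR(w^i)|-O$, we have
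\begin{equation}\label{glue}
\rho(w)\ge e^{-CJ-\kappa O}\prod_i\rho(w^i).
\end{equation}
Finally, $\bE[e^{\kappa|\cR_N|}]\ge\bE[e^{\kappa S_N\cdot e_1}]=(1+\frac{\cosh\kappa-1}d)^N$. So there is $\delta_0=\delta_0(d,\kappa)>0$ with
\begin{equation}\label{range}
\bP_N(|\cR_N|\le\delta_0N)\le e^{-cN}.
\end{equation}

\subsection{Folded loops}\label{sec:gas}
Let $\nu\in(0,1)$, and let $\cS$ be a non-empty set of $m$-step paths from $0$ to a common point $v$. For an integer $k\ge m$ set
\[
r=\lceil(m/\nu)^{1/d}\rceil,\qquad M=k^d,\qquad L=2kr .
\]
Since $d\ge2$, we have $r=o(m)$ as $m\to\infty$ with $\nu$ fixed.

Order the $M$ cubes of side $r$ that tile $\{0,\dots,kr-1\}^d$ so that consecutive cubes are adjacent. For $j\in\{2i-1,2i\}$, let $u_j$ be uniform in the $i$-th cube and let $w^j\in\cS$ have law $\rho/\rho(\cS)$. All these variables are independent, and $\mathrm E$ denotes their expectation.

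We form a loop $g$ which traverses the \emph{strands} $u_j+w^j$ in order, forwards for odd $j$ and backwards for even $j$. The strands are joined to each other and to the origin by shortest paths, chosen by a fixed rule. We add back-and-forth steps at the end, so that the number $J$ of steps outside the strands is deterministic, with $J\le CMr$. For fixed shifts $(u_j)$, the loop determines $(w^j)$.

Let $O$ be the sum of the pairwise overlaps of the strands, as in \eqref{glue}, and let $p(x)$ be the expected number of strands containing $x$. The cubes are disjoint and the $w^j$ have the same law, so
\begin{equation}\label{gas}
p(x)\le\frac{2(m+1)}{r^d}\le4\nu,\qquad \mathrm E[O]\le\frac12\sum_xp(x)^2\le8\nu Mm,\qquad \frac{Mm}\nu\le L^d\le|\Lambda_L|\le C\frac{Mm}\nu .
\end{equation}
Moreover $\cR(g)\subset\Lambda_{kr+m}\subset\Lambda_L$.

\subsection{Tests}
For a finite set $R$, let $\bbP^R$ be the law with density $\prod_{x\in R}\eta_x$ with respect to $\bbP$. It is a product measure. For a truncation level $T$ define the bounded centred variables
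\[
\zeta_x=\bbE[\eta_x\mid\min(\eta_x,T)]-1,\qquad s=\bbE[\zeta_0^2]=\bbE[\eta_0\zeta_0].
\]
As $T\to\infty$, $s$ tends to $e^\gamma-1$. We always take $T$ large enough that $s>0$.

A \emph{test} is a non-zero polynomial $f=\sum_Aa_A\prod_{x\in A}\zeta_x$, where $A$ runs over finitely many non-empty finite sets and $a_A\ge0$. Its translates are $f_y=\sum_Aa_A\prod_{x\in A+y}\zeta_x$. They have non-negative covariances under $\bbP$, and
\[
\bbE^R[f_y]=\sum_As^{|A|}a_A\ind_{\{A+y\subset R\}}
\]
is non-negative and increasing in $R$. The \emph{signal} of $R$ and the \emph{noise} of $f$ are
\[
\Sig(R)=\sum_{y\in\Z^d}\bbE^R[f_y],\qquad \sV=\sum_{y\in\Z^d}\bbE[ff_y]\in(0,\infty).
\]

\section{Two families of negligible trajectories}\label{sec:negl}

For a set $\cB$ of $N$-step paths from $0$, put $W_N(\cB)=\bE_N[\ind_\cB\prod_{x\in\cR_N}\eta_x]$. A sequence $(\cB_N)$ is \emph{negligible} if, for some $\eps>0$ and all large $N$,
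\[
\bbP\big(W_N(\cB_N)>e^{-\eps N}\big)\le e^{-\eps N}.
\]
Finite unions of negligible sequences are negligible. By Markov's inequality, so is any sequence of exponentially small $\bP_N$-probability. Very strong disorder means that the set of all paths is negligible.

\subsection{Trajectories that are too visible}

\begin{lemma}\label{lem:detect}
Let $f$ be a test. There is $\theta_0>0$ such that the following holds for every $\theta\in(0,\theta_0]$ and all large $L$. Call $x\in R$ \emph{marked} for $R$ if
\[
\sum_{y\in x+\Lambda_L}\bbE^R[f_y]\ge2\theta|\Lambda_L| .
\]
Then the paths whose range has at least $N\exp(-\theta^2L^d/(8d\sV))$ marked sites are negligible.
\end{lemma}

\begin{proof}
Put $F_x=\sum_{y\in x+\Lambda_L}f_y$, and call $x$ \emph{bright} if $F_x\ge\theta|\Lambda_L|$. For large $L$, sites in one residue class modulo $5L$ are bright independently, under $\bbP$ and under every $\bbP^R$.

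\step{Step 1. Bright sites are rare.}
Tile $\Z^d$ with cubes of side $b$, with $b$ large depending on $f$, and colour them periodically with $2^d$ colours. The contributions to $F_x$ of the cubes of one colour are independent, centred and bounded by $b^d\|f\|_\infty$. Since covariances are non-negative, the variances of all the contributions sum to at most $\sV|\Lambda_L|$. Use H\"older's inequality over the colours, and $e^u\le1+u+u^2$ for $|u|\le1$. This gives
\[
\bbE[e^{tF_x}]\le\exp(2^dt^2\sV|\Lambda_L|)
\]
for all $t>0$ below a threshold that does not depend on $L$. If $\theta_0$ is small we may take $t=\theta/(2^{d+1}\sV)$, and we get
\[
\bbP(x\text{ is bright})\le\pi:=\exp(-\theta^2L^d/(4\sV)).
\]

\step{Step 2. No path meets many bright sites.}
Let $\ell=\lceil\pi^{-1/d}\rceil$ and $N\ge\ell$. Given an $N$-step path from $0$, round its positions at times $0,\ell,2\ell,\dots$ to $\ell\Z^d$. There are at most $C^{N/\ell}$ possible outcomes. Each confines the path to a set of at most $C\ell^{d-1}N$ sites.

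The number $Y$ of bright sites of one residue class in such a set satisfies
\[
\bbE[e^Y]\le\exp(C\pi\ell^{d-1}N)\le e^{CN/\ell}.
\]
By a union bound, outside an event of exponentially small probability, every $N$-step path from $0$ has at most $CL^d\pi^{1/d}N$ bright sites in its range.

\step{Step 3. Conclusion.}
Let $\cB_N$ be the set of paths in the statement. The range $R$ of such a path has at least $\pi^{1/(2d)}N$ marked sites, so one residue class contains at least $K=(5L)^{-d}\pi^{1/(2d)}N$ of them. The variance of $F_x$ under $\bbP^R$ is $O(|\Lambda_L|)$, uniformly in $R$. So for large $L$, each marked site is bright with $\bbP^R$-probability at least $1/2$. By Hoeffding's inequality, the $\bbP^R$-probability that $R$ has fewer than $K/4$ bright sites is at most $e^{-K/8}$.

For large $L$ we have $K/4>CL^d\pi^{1/d}N$. Outside the exceptional event of Step 2, we therefore have
\[
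W_N(\cB_N)=\bE_N\Big[\ind_{\cB_N}\ind_{\{\cR_N\text{ has fewer than }K/4\text{ bright sites}\}}\prod_{x\in\cR_N}\eta_x\Big].
\]
The right-hand side has mean at most $e^{-K/8}$, and Markov's inequality concludes the proof.
\end{proof}

\subsection{Trajectories that avoid a pattern}
Let $\cG$ be a set of loops. A site $x$ is an \emph{occurrence} of $\cG$ in $w$ if $x+\cR(g)\subset\cR(w)$ for some $g\in\cG$.

\begin{proposition}\label{prop:pattern}
For every $\eps>0$ there is $n_0$ such that the following holds for $n\ge n_0$. If $\cG$ is a non-empty set of $n$-step loops, then the paths with fewer than $e^{-\eps n}\min(1,\rho(\cG))N$ occurrences of $\cG$ are negligible.
\end{proposition}

\begin{proof}
Let $\alpha\in(0,1)$ be small, and put $r=\lfloor\alpha n\rfloor$ and $\delta=\alpha^{d+1}$.

\step{Step 1. Finding room.}
Call $x\in\cR(w)$ \emph{crowded} if $|\cR(w)\cap(x+\Lambda_{2n})|\ge\delta|\Lambda_{2n}|$. Apply Lemma~\ref{lem:detect} with $f=\zeta_0$, $L=2n$ and $\theta=\min(\theta_0,s\delta/2)$. For large $n$, it shows that the paths with at least $\delta_0N/4$ crowded sites are negligible. By \eqref{range}, so are the paths with $|\cR(w)|\le\delta_0N$.

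Let $j=\lceil e^{-\eps n}\min(1,\rho(\cG))N\rceil$. Let $\cB_N$ be the set of remaining paths that have at most $j$ occurrences. It suffices to show that $\rho(\cB_N)$ is exponentially small.

Take $w\in\cB_N$. The number of sites $x$ such that $w$ spends more than $n^{d+1}$ units of time in $x+\Lambda_{2n}$ is at most $(N+1)|\Lambda_{2n}|/n^{d+1}\le\delta_0N/4$. So at least $\delta_0N/2$ sites of $\cR(w)$ are neither crowded nor of this type. For large $n$ we can select among them a set $X(w)$ of $M=\lfloor N/n^{d+1}\rfloor$ sites at mutual distance greater than $6n$. Also $j\le M$ for large $N$.

\step{Step 2. Inserting loops.}
Choose $j$ sites of $X(w)$, and a loop $g\in\cG$ for each chosen site $x$. The average over $u\in\Lambda_r$ of $|\cR(w)\cap(x+u+\cR(g))|$ is at most
\[
n\delta|\Lambda_{2n}|/|\Lambda_r|\le C\alpha n .
\]
Pick $u$ for which the overlap is at most this bound. At the first visit of $w$ to $x$, insert a shortest path to $x+u$, chosen by a fixed rule, then the loop $x+u+g$, then the shortest path reversed. The inserted loops are disjoint from each other. By \eqref{glue}, the resulting path $\tilde w$ satisfies
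\[
\rho(\tilde w)\ge\rho(w)\prod\big(\rho(g)e^{-C\alpha n}\big),
\]
where the product is over the $j$ chosen loops.

\step{Step 3. Counting preimages.}
Every new occurrence is within distance $3n$ of a chosen site, so $\tilde w$ has at most $2j|\Lambda_{3n}|$ occurrences. To recover $w$ and all the choices from $\tilde w$, it is enough to specify the $j$ occurrences $x+u$, and for each of them the shift $u$ and the time at which the loop starts. The path $\tilde w$ visits $x+u$ at most $2n^{d+1}$ times. So the number of preimages is at most
\[
\binom{2j|\Lambda_{3n}|}{j}\big(2n^{d+1}|\Lambda_r|\big)^j\le n^{Cj}.
\]
As $|\tilde w|\le CnN$, we obtain, for fixed $n$ and $N\to\infty$,
\[
\rho(\cB_N)\binom Mj\big(\rho(\cG)e^{-C\alpha n}\big)^j\le n^{Cj}\sum_{N'\le CnN}c_{N'}=n^{Cj}e^{o(N)}.
\]
Now $\binom Mj\ge(M/j)^j$, and $\rho(\cG)M/j\ge e^{\eps n}/(4n^{d+1})$ for large $N$. Choose $\alpha$ with $C\alpha\le\eps/2$, and then $n_0$ large. This gives $\rho(\cB_N)\le2^{-j}e^{o(N)}$, which is exponentially small.
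\end{proof}

\section{The critical point: proof of Theorems~\ref{thm:main} and~\ref{thm:bound}}\label{sec:main}

\subsection{A universal bound on the signal-to-noise ratio}

\begin{proposition}\label{prop:snr}
There is $C_*=C_*(d,\kappa)$ with the following property. Suppose that very strong disorder does not hold. Let $f$ be a test, and let $\theta>0$ satisfy
\begin{equation}\label{typ}
\limsup_{m\to\infty}\frac1m\log\bP_m\big(\Sig(\cR_m)\ge\theta m\big)=0 .
\end{equation}
Then $\theta^2\le C_*\sV$.
\end{proposition}

\begin{proof}
We use the folded loops of Section~\ref{sec:gas}. We first fix $\nu$ small, depending on $f$ and $\theta$, then $m$, and finally $k$ large.

By \eqref{typ} and the pigeonhole principle we can choose $m$ and $v$ such that $r\le\nu m$ and $\rho(\cS)\ge e^{-\nu m}$. Here $\cS$ is the set of $m$-step paths from $0$ to $v$ whose range has signal at least $\theta m$.

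\step{Step 1. The cost of folding.}
By \eqref{gas} we can fix the shifts so that the conditional mean of $O$ is at most $8\nu Mm$. Let $\cG$ be the set of loops obtained with these shifts and with $O\le16\nu Mm$. By Markov's inequality and \eqref{glue},
\[
\rho(\cG)\ge\tfrac12\,\rho(\cS)^{2M}e^{-CJ-16\kappa\nu Mm}\ge e^{-C\nu Mm}.
\]
These loops have a common length between $2Mm$ and $CMm$. Apply Proposition~\ref{prop:pattern} with $\eps=\nu$. For large $k$,
\begin{equation}\label{few}
\text{the paths with fewer than }Ne^{-C\nu Mm}\text{ occurrences of }\cG\text{ are negligible.}
\end{equation}

\step{Step 2. The trace of folding.}
The number of translates of a set $A$ that lie in two given strands is at most the overlap of these strands. Put $C_f=\sum_As^{|A|}a_A$. If $\nu$ is small, every $g\in\cG$ therefore satisfies
\[
\Sig(\cR(g))\ge\sum_{j=1}^{2M}\Sig(\cR(w^j))-C_fO\ge\theta Mm .
\]
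For large $k$, only sites $y\in\Lambda_L$ contribute to $\Sig(\cR(g))$. Recall that $\bbE^R[f_y]$ increases with $R$, and that $|\Lambda_L|\le CMm/\nu$. So every occurrence of $\cG$ in a path is a marked site of its range, in the sense of Lemma~\ref{lem:detect} with parameter $c\theta\nu$. This parameter is below $\theta_0$ when $\nu$ is small. Since $L^d\ge Mm/\nu$, the lemma shows that for large $k$,
\begin{equation}\label{many}
\text{the paths with at least }Ne^{-c(\theta^2/\sV)\nu Mm}\text{ occurrences of }\cG\text{ are negligible.}
\end{equation}

The constants $c,C$ in \eqref{few} and \eqref{many} depend only on $d$ and $\kappa$. If $c\theta^2/\sV\ge C$, these two families cover all paths, and very strong disorder holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
Let $\gamma>\gamma_c$. Choose $T$ so that $\log(1+s)>\gamma_c$, and write $\Phi(\log(1+s))=4\phi>0$. In this subsection constants may depend on $s$. For a finite set $\cG$ of paths put
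\[
Q(\cG)=\sum_{w,w'\in\cG}\rho(w)\rho(w')(1+s)^{|\cR(w)\cap\cR(w')|}
=\Big\|\sum_{w\in\cG}\rho(w)\prod_{x\in\cR(w)}(1+\zeta_x)\Big\|_2^2 .
\]
Let $\mathcal L_n$ be the set of all $n$-step loops.

\step{Step 1. Reduction to loops.}
We claim that $Q(\mathcal L_n)\ge e^{\phi n}$ for arbitrarily large $n$. By the definition of $\Phi$ and the triangle inequality in $L^2$, there are arbitrarily large $m$, and points $v$, such that the set $\cS$ of $m$-step paths from $0$ to $v$ has $Q(\cS)\ge e^{2\phi m}$.

Let $\alpha>0$ be small and let $u\in\Lambda_{\alpha m}$. From $w^1,w^2\in\cS$ we form a loop $g$: follow $w^1$, go to $u+v$, follow $u+w^2$ backwards, and return to $0$. Its length is $n=2m+2|u|_1\le3m$. Form $g'$ from $\bar w^1,\bar w^2\in\cS$ in the same way, with the same $u$. Let $O_u$ be the size of the intersection of $\cR(w^1)\cup\cR(\bar w^1)$ with $u+(\cR(w^2)\cup\cR(\bar w^2))$. Then
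\[
|\cR(g)\cap\cR(g')|\ge|\cR(w^1)\cap\cR(\bar w^1)|+|\cR(w^2)\cap\cR(\bar w^2)|-O_u .
\]
For any four paths, the average of $O_u$ over $u$ is at most $(2m+2)^2/|\Lambda_{\alpha m}|\le C\alpha^{-2}$, because $d\ge2$. By \eqref{glue} and Jensen's inequality, some $u$ gives
\[
Q(\mathcal L_n)\ge Q(\cS)^2e^{-C\alpha m-C\alpha^{-2}}.
\]
For $\alpha$ small and $m$ large, this is at least $e^{3\phi m}\ge e^{\phi n}$.

\step{Step 2. A test with a large signal.}
For such an $n$, consider the test
\[
f=\sum_{g\in\mathcal L_n}\rho(g)\Big(\prod_{x\in\cR(g)}(1+\zeta_x)-1\Big).
\]
It depends only on the environment in $\Lambda_n$, so $\sV\le(4n+1)^d\,\bbE[f^2]$. Moreover, for large $n$,
\[
\sum_{g\in\mathcal L_n}\rho(g)\,\bbE^{\cR(g)}[f]=\bbE[f^2]\ge Q(\mathcal L_n)-c_n^2\ge\tfrac12e^{\phi n}.
\]
We have $\bbE^{\cR(g)}[f]\le e^{Cn}$, and the loops with $\bbE^{\cR(g)}[f]<1$ contribute at most $c_n$ to the sum. A dyadic decomposition gives $b\ge1$ such that the set $\cG=\{g\in\mathcal L_n:\bbE^{\cR(g)}[f]\ge b\}$ satisfies
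\[
b\,\rho(\cG)\ge\bbE[f^2]/(Cn).
\]
Each occurrence of $\cG$ in a path contributes at least $b$ to the signal of its range. Also $\min(1,\rho(\cG))\ge\rho(\cG)/c_n$. By Proposition~\ref{prop:pattern} with $\eps=\phi/4$, the paths with signal less than $\theta N$ are negligible, where
\[
\theta=b\,\rho(\cG)\,e^{-\phi n/4}/c_n .
\]

\step{Step 3. Conclusion.}
Suppose that very strong disorder fails. Then the paths with signal at least $\theta N$ are not negligible. Their $\bP_N$-probability is therefore not exponentially small, which is \eqref{typ}. Proposition~\ref{prop:snr} gives
\[
C_*\ge\frac{\theta^2}{\sV}\ge\bbE[f^2]\,e^{-\phi n/2-o(n)}\ge e^{\phi n/2-o(n)}.
\]
This is false for large $n$.\qed

\subsection{Proof of Theorem~\ref{thm:bound}}
Let $t>\kappa$, and fix $\nu$ so that $\Delta:=t(1-4\nu)-\kappa>0$. By \eqref{range}, for large $m$ there is $v$ such that the set $\cS$ of $m$-step paths from $0$ to $v$ with $|\cR(w)|\ge\delta_0m$ has $\rho(\cS)\ge\frac12(2m+1)^{-d}$. Let $g,g'$ be two independent folded loops built from $\cS$, with overlaps $O,O'$ and common length $n\le CMm$.

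A site $x$ belongs to $\cR(g)$ with probability at least $1-e^{-p(x)}$. By \eqref{gas},
\[
\mathrm E\big[t|\cR(g)\cap\cR(g')|-\kappa O-\kappa O'\big]\ge\sum_x\big(t(1-e^{-p(x)})^2-\kappa p(x)^2\big)\ge\Delta\sum_xp(x)^2 .
\]
The Cauchy--Schwarz inequality gives $\sum_xp(x)^2\ge(2M\delta_0m)^2/|\Lambda_L|\ge c\nu Mm$. Apply \eqref{glue} for each value of the shifts, average over the shifts, and use Jensen's inequality:
\[
c_n^2\,\bE_n^{\otimes2}\big[e^{t|\cR_n\cap\cR_n'|}\big]\ge\rho(\cS)^{4M}e^{-CJ}e^{c\Delta\nu Mm}\ge\exp\big(M(c\Delta\nu m-Cr-C\log m)\big).
\]
Since $r=o(m)$, we can fix $m$ so that the inner bracket is positive. Letting $k\to\infty$ shows that $\Phi(t)>0$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(i)}
The upper bound follows from $\bbE[W_N]=1$ and the Borel--Cantelli lemma. For the lower bound, note that $\gamma<\infty$ by Theorem~\ref{thm:bound}. Let $\bar\omega_x$ be $\omega_x$ clipped to $[-K,K]$. Define $\bar\lambda,\bar\eta,\bar W_N$ from $\bar\omega$, keeping the same measure $\bP_N$.

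The ratio $\bar\eta_0/\eta_0$ is non-increasing in $\omega_0$. So the centred variable $\bar\eta_0-\eta_0$ changes sign once, from positive to negative, as $\omega_0$ increases. Since $\bar\eta_0+\eta_0$ is increasing in $\omega_0$, we get $\bbE[(\bar\eta_0-\eta_0)(\bar\eta_0+\eta_0)]\le0$. Hence $\bbE[\bar W_N^2]\le\bbE[W_N^2]=e^{o(N)}$. The Paley--Zygmund inequality gives $\bbP(\bar W_N\ge\frac12)\ge e^{-o(N)}$.

The function $\log\bar W_N$ of the variables $\bar\omega_x$ is convex, with Euclidean Lipschitz constant $\beta\sqrt{N+1}$. By Talagrand's inequality \cite[Thm.~6.6]{T96}, it deviates from its median by more than $u$ with probability at most $4\exp(-u^2/(16K^2\beta^2(N+1)))$. The median is therefore at least $-o(N)$, and $\liminf\frac1N\log\bar W_N\ge0$ almost surely.

Finally,
\[
\log W_N\ge\log\bar W_N-(N+1)|\bar\lambda(\beta)-\lambda(\beta)|-\beta\max_A\sum_{x\in A}(\bar\omega_x-\omega_x)_+ ,
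\]
where $A$ runs over the at most $C^N$ possible ranges. As $K\to\infty$, we have $\bar\lambda(\beta)\to\lambda(\beta)$, and $\bbE[e^{u(\bar\omega_0-\omega_0)_+}]\to1$ for every $u>0$. Given $\eps>0$, a union bound shows that for $K$ large the maximum is eventually at most $\eps N$, almost surely. This concludes the proof.\qed

\section{Weak disorder up to the critical point: proof of Theorem~\ref{thm:weak}(i)}\label{sec:weak}

Let $G(x)$ be the total weight of the paths from $0$ to $x$. The following estimates on the annealed model are proved in Appendix~\ref{app:lace}.

\begin{proposition}\label{prop:lace}
Let $d\ge5$ and let $\kappa>0$ be small enough. Then, for all $x\in\Z^d$, $n\ge1$ and $u>0$,
\[
G(x)\le C(1+|x|)^{2-d},\qquad c_n\le2,\qquad \bP_n\big(\max_{t\le n}|S_t|\ge u\sqrt n\big)\le Cu^{-2}.
\]
\end{proposition}

In particular $G\in\ell^2(\Z^d)$. Cutting the path at a visit to $x$ shows that the expected number of visits to $x$ under $\bP_n$ is at most $2G(x)$.

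Let $\gamma\le\gamma_c$ and put $\sigma^2=e^\gamma-1$. By Theorem~\ref{thm:main}(i), very strong disorder fails.

\step{Step 1. A square-summable envelope.}
For a non-empty finite set $A$, let
\[
\tau_m(A)=\frac1m\bE_m\big[\#\{x:x+A\subset\cR_m\}\big]\le2 .
\]
By a diagonal argument, $\tau_m(A)$ converges to a limit $\tau(A)$ for every $A$, along a subsequence. We claim that
\begin{equation}\label{env}
\sum_{[A]}\sigma^{2|A|}\tau(A)^2\le4C_*,
\end{equation}
where the sum is over translation classes.

Take finitely many sets $A$ from distinct classes, with $\tau(A)>0$, and consider the test with coefficients $a_A=\tau(A)$. Its noise is $\sV=\sum_As^{|A|}\tau(A)^2$. The variables $\Sig(\cR_m)/m$ are bounded, and their means tend to $\sV$ along the subsequence. So \eqref{typ} holds with $\theta=\sV/2$, and Proposition~\ref{prop:snr} gives $\sV\le4C_*$. Let $T\to\infty$ and exhaust the classes to get \eqref{env}.

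\step{Step 2. Comparison with polymers of finite length.}
For $K\ge1$, let $\cV=\cV_{N,K}$ be the set of $N$-step paths from $0$ such that
\[
\sum_{x\in\cR(w)}\big(G(x)+G(x-w_N)\big)\le K .
\]
By reversibility and Markov's inequality, $\bP_N(\cV^c)\le C/K$. For $A\ni0$, put $b_A=\bP_N(\cV,\,A\subset\cR_N)$. We claim that there is $C_K$, not depending on $N$ or $A$, such that
\begin{equation}\label{dom}
\sum_{y\in A}b_{A-y}\le C_K\,\tau(A).
\end{equation}

Let $w\in\cV$ and $0\le t\le m-N$. Attach independent annealed polymers of lengths $t$ and $m-N-t$ to the beginning and to the end of $w$. The expected total time that they spend in $\cR(w)$ is at most $2K$. Their expected overlap with each other is at most $4\|G\|_2^2$. With probability at least $1/2$, the sum of these two quantities is therefore at most $K'=4K+8\|G\|_2^2$.

Let $E_t(w)$ be the event that $(S_{t+i}-S_t)_{0\le i\le N}=w$, and that $S_i\in S_t+\cR(w)$ for at most $K'$ times $i\le t$. By \eqref{glue} and $1\le c_n\le2$,
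\[
\bP_m(E_t(w))\ge\tfrac14q^{K'}\,\bP_N(w).
\]
Given a trajectory $S$, count the pairs $(t,y)$ with $y\in A$ such that $E_t(w)$ holds for some $w\in\cV$ with $A-y\subset\cR(w)$. Each pair gives a translate $x+A\subset\cR_m$, with $x=S_t-y$. Moreover $t$ is one of the first $K'$ times at which $S$ is in $x+A$. So each translate arises from at most $K'$ pairs. Taking expectations,
\[
(m-N+1)\,\tfrac14q^{K'}\sum_{y\in A}b_{A-y}\le K'm\,\tau_m(A).
\]
Letting $m\to\infty$ along the subsequence gives \eqref{dom}.

\step{Step 3. Compactness and positivity.}
We have the orthogonal expansion
\[
W_N(\cV)=\sum_{A\ni0}b_A\,\eta_0\prod_{x\in A\setminus\{0\}}(\eta_x-1).
\]
A translation class $[A]$ has $|A|$ members containing $0$. By \eqref{dom}, their total contribution has squared norm at most $e^\gamma\sigma^{2|A|-2}C_K^2\tau(A)^2$, uniformly in $N$. By \eqref{env}, the family $(W_N(\cV_{N,K}))_{N\ge1}$ is relatively compact in $L^2$ for each $K$. Since $\bbE[W_N(\cV^c)]\le C/K$, the family $(W_N)$ is relatively compact in $L^1$. In particular it is uniformly integrable.

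Suppose that $W_{N_j}\to W$ in $L^1$ and almost surely. Changing finitely many $\omega_x$ changes $W_N$ by a factor bounded away from $0$ and $\infty$, uniformly in $N$. So $\{\liminf_jW_{N_j}>0\}$ is a tail event. As $\bbE[W]=1$, we get $W>0$ almost surely. This holds for every limit point, so $(\log W_N)$ is tight.

\step{Step 4. Transversal fluctuations.}
For any set $\cB$ of paths, $\bP^{\omega,h}_{N,\beta}(\cB)=W_N(\cB)/W_N$ and $\bbE[W_N(\cB)]=\bP_N(\cB)$. Since $(1/W_N)$ is tight, it suffices to bound the fluctuations under $\bP_N$. The upper bound is in Proposition~\ref{prop:lace}. For the lower bound, note that for $u\ge1$,
\[
\bP_N(\cR_N\subset\Lambda_u)\le\frac2N\sum_{x\in\Lambda_u}G(x)\le\frac{Cu^2}N .
\]
This concludes the proof.\qed

\appendix

\section{Lace expansion estimates: proof of Proposition~\ref{prop:lace}}\label{app:lace}

The self-interaction can be written as a product over pairs of times:
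\[
q^{|w|+1-|\cR(w)|}=\prod_{s<t}(1+U_{st}),\qquad U_{st}=-(1-q)\ind_{\{w_s=w_t,\ w_u\ne w_t\text{ for }s<u<t\}}.
\]
Here $U_{st}$ is a function of $(w_s,\dots,w_t)$ that is invariant under lattice symmetries, and $0\le-U_{st}\le(1-q)\ind_{\{w_s=w_t\}}$. These are the only properties of the interaction used in the lace expansion and its diagrammatic bounds, as derived in \cite[proof of Lemma~1]{BHK}. We recall the outcome.

Replace $z$ by $z'<z$, and let $c_n(x)$ be the weight of the $n$-step paths from $0$ to $x$. Then
\begin{equation}\label{lace}
c_n(\cdot)=\sum_{m=1}^nf_m*c_{n-m}(\cdot),
\end{equation}
where $f_1(x)=z'\ind_{\{|x|_1=1\}}$ and the $f_m$ are symmetric. The sum $\sum_{m\ge2}|f_m(x)|$ is bounded by the sum over $k\ge1$ of $C(1-q)^k$ times the lace diagram with $2k-1$ lines $G$.

Let $G^{\rm rw}$ be the Green function of the simple random walk. If $G\le3G^{\rm rw}$ and $\kappa$ is small, these diagrams give
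\begin{equation}\label{pi}
\sum_{m\ge2}|f_m(x)|\le C\kappa(1+|x|)^{6-3d}.
\end{equation}
In this appendix $C$ does not depend on $\kappa$. The deconvolution lemma \cite[Lemma~2]{BHK} concerns only the convolution equation for $G$ that results from \eqref{lace} and \eqref{pi}, and it improves the bound to $G\le2G^{\rm rw}$. The quantity $\sup_xG(x)/G^{\rm rw}(x)$ is continuous in $z'\in[0,z)$ and at most $1$ at $z'=0$. Hence $G\le2G^{\rm rw}$ for all $z'<z$. By monotone convergence, this bound and \eqref{pi} hold at $z$. This proves the first estimate.

Multiplying $|f_m|$ by $m$ amounts to choosing one line of the diagram and replacing $G$ by $G*G$ on it. The sum of a lace diagram over its vertices is at most the supremum norm of any one line times the $\ell^2$ norms of the others \cite[Lemma~5.4.3]{MS}. Since $\|G*G\|_\infty\le\|G\|_2^2$, we get $\sum_{m\ge2}m\|f_m\|_1\le C\kappa$.

Put $F_m=\sum_xf_m(x)$. By \eqref{lace}, $\sum_nc_nu^n=(1-\sum_mF_mu^m)^{-1}$ for $0\le u<1$. As $c_n\ge1$, it follows that $\sum_mF_m=1$. Therefore
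\[
\sum_nc_nu^n=\frac1{(1-u)(1+\sum_{j\ge1}r_ju^j)},\qquad r_j=\sum_{m>j}F_m .
\]
For small $\kappa$ we have $\sum_{j\ge1}|r_j|\le1/2$. The numbers $c_n$ are then the partial sums of a sequence of $\ell^1$ norm at most $2$, so $c_n\le2$.

By \eqref{lace} and symmetry, the sequence $\sum_x|x|_2^2\,c_n(x)$ is the convolution in time of $(c_n)$, of $(\sum_x|x|_2^2f_m(x))_m$, and of $(c_n)$ again. The middle sequence is absolutely summable by \eqref{pi}, since $d\ge5$. So $\sum_x|x|_2^2\,c_n(x)\le Cn$. Cutting the path at times $i\le j\le l$ gives
\[
\bE_n\big[|S_j-S_i|^2|S_l-S_j|^2\big]\le C(l-i)^2 .
\]
The maximal inequality \cite[Thm.~10.1]{Bil} then bounds the probability that $\max_t\min(|S_t|,|S_n-S_t|)\ge u\sqrt n$ by $Cu^{-4}$. Together with $\bE_n[|S_n|^2]\le Cn$, this proves the last estimate.\qed

\section{Intersections of two polymers: proof of Theorem~\ref{thm:weak}(ii)}\label{app:int}

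Under the assumptions of Proposition~\ref{prop:lace}, we show that $\sup_N\bE_N^{\otimes2}[e^{t|\cR_N\cap\cR_N'|}]<\infty$ for some $t>0$. This is false for simple random walks \cite{KMSS}, so the self-repulsion has to be used. We bound its effect at a single scale by an argument of Kleitman--Winston type \cite{KW}. We then sum over scales, in the spirit of the phase cell expansion \cite{GJ}.

Put $\|w\|=\max_t|w_t-w_0|$ and $\cR^*(w)=\cR(w)\setminus\{w_0\}$. The \emph{joint weight} of paths $w^1,\dots,w^n$ is
\[
q^D\prod_i\rho(w^i),\qquad D=\sum_i|\cR^*(w^i)|-\Big|\bigcup_i\cR^*(w^i)\Big| .
\]
It can only increase when one path is cut in two. For any partition of the family, it is at most the product of the joint weights of the parts.

\subsection{Fast paths}

\begin{lemma}\label{lem:fast}
Let $x\ne0$, $r=|x|$ and $t\ge1$. The paths from $0$ to $x$ that leave $\Lambda_{r/2}$ by time $t$ have total weight at most $Cr^{2-d}e^{-cr/\sqrt t}$.
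\end{lemma}

\begin{proof}
Let $\psi_n(\theta)=\sum\rho(w)e^{\theta\|w\|}$, the sum being over $n$-step paths from $0$. It is submultiplicative in $n$. Choose $u\ge5$ such that, for every $n$, the paths with $\|w\|>u\sqrt n$ have weight at most $7^{-5}$. We show by induction that $\psi_n(1/(u\sqrt n))\le7$. By the Cauchy--Schwarz inequality,
\[
\psi_n\big(1/(u\sqrt n)\big)\le2e+7^{-5/2}\,\psi_n\big(2/(u\sqrt n)\big)^{1/2},
\]
and the last term can be omitted if $n\le25$. Otherwise $n$ is a sum of five positive integers that are at most $n/4$. Then $\psi_n(2/(u\sqrt n))\le7^5$, which closes the induction.

For the lemma we may assume that $r\ge8\sqrt t$. Let $\tau+1\le t$ be the exit time from $\Lambda_{r/2}$, so that $|w_{\tau-1}|\ge r/4$. The intervals $[(\tau-2i)_+,\tau-i]$, with $i<\tau$ a power of two, cover $[0,\tau-1]$. Since $\sum_i(i/t)^{1/4}<7$, the displacement over one of them is at least $r(i/t)^{1/4}/28$.

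Let $l$ be the multiple of $i$ in $(\tau-i,\tau]$, and cut the path at times $(l-2i)_+$ and $l$. The middle piece has at most $2i$ steps and contains that interval. The last piece starts in $\Lambda_{r/2}$. There are at most $t/i$ values of $l$. So the total weight is at most
\[
Cr^{2-d}\sum_i\frac ti\exp\Big(-c\frac r{\sqrt t}\Big(\frac ti\Big)^{1/4}\Big)\le Cr^{2-d}e^{-cr/\sqrt t}.\qedhere
\]
\end{proof}

\subsection{Many paths in one cube}

\begin{lemma}\label{lem:free}
Let $1\le b\le\sqrt L$, $t=\lceil L^2/b^2\rceil$ and $n\ge b^{4d+9}L^{d-4}$. Let $Q$ be a cube of side at most $3L$. The total joint weight of the families of $n$ paths of length $t$ in $Q$, with prescribed starting points, is at most $(Cb^{-1/2})^n$.
\end{lemma}

\begin{proof}
We may assume that $b$ is large. Put $r=L/b^2\ge1$. From each path $w^i$ we make a random set $a_i$: we keep each site of $\cR(w^i)$ at distance more than $r$ from $w_0^i$ independently with probability $1-q$. These sets are pairwise disjoint with probability at least $q^D$.

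Let $\mu_i$ be the measure on subsets of $Q$ induced in this way by the weight $\rho$ of the $i$-th path. The measure $\mu=\frac1n\sum_i\mu_i$ has mass at most $2$. The quantity to be bounded is at most
\[
\frac{n^n}{n!}\,\mu^{\otimes n}(a_1,\dots,a_n\text{ are pairwise disjoint}).
\]

\step{Step 1. Most sets are large.}
The weighted number of pairs of times $(i,j)$ with $w_i=w_j$ is at most $Ct$. By the Cauchy--Schwarz and Markov inequalities, the paths with $|\cR(w)|<L^2b^{-3}$ have weight at most $C/b$. The weighted number of visited sites within distance $r$ of the starting point is at most $Cr^2=CL^2b^{-4}$. So the paths with more than $\frac12L^2b^{-3}$ such sites also have weight at most $C/b$. As $L^2b^{-3}\ge b$, Chebyshev's inequality for the thinning gives
\[
\mu(|a|<cL^2b^{-3})\le C_1/b
\]
for some constant $C_1$.

\step{Step 2. Large families contain intersecting pairs.}
Let $\mathcal F$ be a family of sets with $\mu(\mathcal F)>2C_1/b$. Then $\int_{\mathcal F}|a|\,\mathrm d\mu\ge cL^2b^{-4}$, and so
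\[
\iint_{\mathcal F^2}|a\cap a'|\,\mathrm d\mu\,\mathrm d\mu=\sum_{x\in Q}\mu(a\in\mathcal F,\,x\in a)^2\ge cL^{4-d}b^{-8}.
\]
Cutting at the visits to $x$ and $y$ gives $\mu(x,y\in a)\le Cr^{2-d}G(x-y)$. Hence
\[
\iint|a\cap a'|^2\,\mathrm d\mu\,\mathrm d\mu\le CL^dr^{4-2d}=CL^{4-d}b^{4d-8}.
\]
By the Cauchy--Schwarz inequality, the intersecting pairs in $\mathcal F^2$ have measure at least $cL^{4-d}b^{-4d-8}$. This exceeds $8/n$ when $b$ is large.

\step{Step 3. Conclusion.}
Given $a_1,\dots,a_{i-1}$, let $\mathcal C_i$ be the family of sets disjoint from all of them. Call $a\in\mathcal C_i$ \emph{heavy} if the members of $\mathcal C_i$ that meet it have measure at least $4/n$, and \emph{light} otherwise. The intersecting pairs of light sets have measure at most $8/n$. By Step 2, the light sets have measure at most $2C_1/b$.

A heavy $a_i$ decreases $\mu(\mathcal C_i)$ by at least $4/n$, so a disjoint sequence has at most $n/2$ heavy terms. Fix the positions of the heavy terms, and integrate over $a_n,\dots,a_1$ in this order. The disjoint sequences have measure at most $2^n\,2^n\,(2C_1/b)^{n/2}$.
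\end{proof}

\begin{lemma}\label{lem:fixed}
Let $Q$ be a cube of side $L$, let $1\le n\le L^d$, and let $x_i\ne y_i$ be points of $Q$ for $i\le n$. Put $\ell_i=L/|x_i-y_i|$. The total joint weight of the families of paths $w^i$ from $x_i$ to $y_i$ is at most
\[
\big(L^{-2}\min(L^{4-d},1/n)\big)^n\prod_iC\ell_i^{\,C}.
\]
\end{lemma}

\begin{proof}
Put $u=nL^{4-d}\le L^4$. If $u\le2$, the bound on $G$ suffices. Otherwise let $b=(u/2)^{1/(4d+9)}\le\sqrt L$, $t=\lceil L^2/b^2\rceil$ and $m=4(4d+9)$.

Call $w^i$ \emph{fast} if it moves farther than $|x_i-y_i|/2$ from $x_i$ by time $mt$, and \emph{slow} otherwise. By Lemma~\ref{lem:fast}, the fast paths from $x_i$ to $y_i$ have weight at most
\[
C\ell_i^{d-2}L^{2-d}e^{-cb/\ell_i}\le C\ell_i^{\,C}L^{2-d}u^{-2}.
\]
Fix the set of slow indices, which can be done in $2^n$ ways. If at least $n/2$ paths are fast, we gain the required factor $u^{-n}$.

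Otherwise, cut each slow path at times $t,2t,\dots,mt$. Its last piece has total weight at most $C\ell_i^{d-2}L^{2-d}$. For each $j\le m$, the $j$-th pieces form a family of at least $n/2=b^{4d+9}L^{d-4}$ paths in a cube of side $3L$. Apply Lemma~\ref{lem:free} for $j=m,\dots,1$. We gain a factor $C^nb^{-mn/4}\le C^nu^{-n}$.
\end{proof}

\subsection{Summing over scales}
A dyadic cube of side $L=2^j$ is a set $Ly+\{0,\dots,L-1\}^d$ with $y\in\Z^d$. We write $Q_j$ for the one with $y=0$. A \emph{chain} is a finite sequence of distinct points, and its \emph{links} are its pairs of consecutive points. The \emph{class} of a link in $Q_j$ is the smallest dyadic cube that contains it.

Fix $\eps>0$. If a collection $\mathcal C$ of disjoint chains has $n_Q$ links of class $Q$, set
\[
\sw(\mathcal C)=\prod_Q\sw_{\mathrm{side}(Q)}(n_Q),\qquad \sw_L(n)=\big(\eps L^{-2}\min(L^{4-d},1/n)\big)^n,\qquad \sw_L(0)=1.
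\]
For $s\ge0$ and a non-empty set $A$, let $U_A(s)=\sum_{\mathcal C}\sw(\mathcal C)s^{|\mathcal C|-1}$, the sum being over the partitions of $A$ into chains. Put $H_j(s)=\sum_{\emptyset\ne A\subset Q_j}U_A(s)^2$.

\begin{lemma}\label{lem:hier}
If $\eps$ is small enough, then $H_j(0)\le2|Q_j|$ for all $j$.
\end{lemma}

\begin{proof}
Define $\varphi(b,s)=(e^{bs^2}-1)/s^2$, with $\varphi(b,0)=b$, and $\psi(x)=1+x^{2/5}/(1+x^{2/5})$. We prove by induction that
\begin{equation}\label{ind}
H_j(s)\le\varphi\big(a_j2^{dj}\psi(4^js),s\big)\quad\text{for all }s\ge0,
\end{equation}
with constants $a_j\in[1,2]$. The lemma is the case $s=0$. Since $H_0=1$, we can take $a_0=1$.

Assume \eqref{ind} and put $L=2^{j+1}$, $E=L^{d-4}$, $x=L^2s$ and $b(s)=a_jL^d\psi(L^2s/4)$. For $A\subset Q_{j+1}$, let $U_A^-$ be the part of $U_A$ with no link of class $Q_{j+1}$. The quantity $sU_A^-(s)$ factorizes over those of the $2^d$ subcubes that meet $A$. Therefore
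\[
1+s^2\sum_AU^-_A(s)^2=(1+s^2H_j(s))^{2^d},\qquad\text{so that}\qquad\sum_AU_A^-(s)^2\le\varphi(b(s),s).
\]

\step{Step 1. Adding the top links.}
The number of ways to join $M$ chains into $M-n$ chains is the Lah number
\[
\binom{M-1}n\frac{M!}{(M-n)!}\le(n+1)!\binom{M-1}n^2 .
\]
For $y>0$, the binomial theorem gives $\binom{M-1}n^2s^{M-1-n}\le(L^2/y)^n(\sqrt s+\sqrt y/L)^{2(M-1)}$. For $n\ge1$ put $u=n/E$ and
\[
y_n=\sqrt\eps\min(u^{3/4},1),\qquad s_n=(\sqrt s+\sqrt{y_n}/L)^2,\qquad p_n=(n+1)!\,\sw_L(n)(L^2/y_n)^n .
\]
Put also $p_0=1$ and $s_0=s$. Then $U_A(s)\le\sum_{n\ge0}p_nU_A^-(s_n)$, and Minkowski's inequality yields
\begin{equation}\label{mink}
H_{j+1}(s)^{1/2}\le\sum_{n\ge0}p_n\,\varphi(b(s_n),s_n)^{1/2}.
\end{equation}
Since $(n+1)!\le(2n)^n$, we have $p_n\le(2\sqrt\eps\min(u,1)^{1/4})^n$ for $n\ge1$.

\step{Step 2. Estimating the sum.}
The logarithmic derivative of $y\mapsto(e^y-1)/y$ lies in $[0,1]$, and $b(s_n)\le2b(s)$. Hence
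\[
\varphi(b(s_n),s_n)\le2\varphi(b(s),s)\exp\big(b(s_n)s_n^2-b(s)s^2\big).
\]
The derivative of $x^2\psi(x/4)$ is at most $5x$. Young's inequality gives $x^{3/2}u^{3/8}\le x^{12/5}+u$. Writing $\mathsf m(x)=\min(x,1/x)^{2/5}$, we deduce that
\[
b(s_n)s_n^2-b(s)s^2\le CE\big(x^{3/2}y_n^{1/2}+y_n^2\big)\le C\eps^{1/4}\big(Ex^2\mathsf m(x)+n\big).
\]
For small $\eps$ we have $\sum_{n\ge1}p_ne^{C\eps^{1/4}n}\le C\sqrt\eps\,E^{-1/4}$. So \eqref{mink} gives
\[
H_{j+1}(s)\le\varphi(b(s),s)\exp\big(C\eps^{1/4}Ex^2\mathsf m(x)+C\sqrt\eps\,E^{-1/4}\big).
\]

\step{Step 3. Closing the induction.}
The derivative of $\log\varphi(b,s)$ with respect to $\log b$ is at least $\max(1,bs^2)$, and $b(s)s^2\ge Ex^2$. Therefore
\[
H_{j+1}(s)\le\varphi\big(b(s)\,e^{C\eps^{1/4}\mathsf m(x)+C\sqrt\eps E^{-1/4}},s\big).
\]
A direct computation gives $\psi(x)-\psi(x/4)\ge c\,\mathsf m(x)$. So $\psi(x/4)e^{C\eps^{1/4}\mathsf m(x)}\le\psi(x)$ for small $\eps$. This proves \eqref{ind} at level $j+1$, with $a_{j+1}=a_j\exp(C\sqrt\eps\,2^{-(j+1)(d-4)/4})$. Since $d\ge5$, all the $a_j$ are at most $2$ when $\eps$ is small.
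\end{proof}

\subsection{Conclusion}
Fix $\eps$ as in Lemma~\ref{lem:hier}. For a chain $\mathbf x=(x_0,\dots,x_k)$, let $\Gamma(\mathbf x)$ be the total joint weight of the families of paths $w^i$ from $x_{i-1}$ to $x_i$. Cut the polymer at its first visits to the points of a set $A\ni0$. This gives
\[
\Sigma_k:=\sum_{A\ni0,\,|A|=k+1}\bP_N(A\subset\cR_N)^2\le4\sum_{(\mathbf x,\mathbf x')}\Gamma(\mathbf x)\Gamma(\mathbf x'),
\]
where $\mathbf x,\mathbf x'$ start at $0$ and enumerate the same set of $k+1$ points of $\Lambda_N$.

Let $y$ be uniform in $Q_j$, with $j$ so large that the event $\{y+\Lambda_N\subset Q_j\}$ has probability at least $3/4$. On this event, group the links of $\mathbf x+y$ by class and apply Lemma~\ref{lem:fixed}:
\[
\Gamma(\mathbf x)\le\sw(\mathbf x+y)\prod_{\text{links}}C\ell^{\,C}.
\]
Here $\ell$ is the side of the class of the link divided by the length $r$ of the link. If $\ell>2^i$, the ends of the link lie in different dyadic cubes of the side that belongs to $(2^{i-1}r,2^ir]$. This has probability at most $2d\,2^{-i}$.

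So the sum of $\log_2\ell$ over the $2k$ links of $\mathbf x+y$ and $\mathbf x'+y$ has mean at most $8dk$ on our event. For at least half of the values of $y$, it follows that
\[
\Gamma(\mathbf x)\Gamma(\mathbf x')\le C^k\,\sw(\mathbf x+y)\,\sw(\mathbf x'+y).
\]
The map $(y,\mathbf x,\mathbf x')\mapsto(\mathbf x+y,\mathbf x'+y)$ is injective, because $y$ is the first point of both chains. By Lemma~\ref{lem:hier},
\[
\Sigma_k\le8C^kH_j(0)/|Q_j|\le16\,C^k ,
\]
uniformly in $N$. Finally,
\[
\bE_N^{\otimes2}\big[e^{t|\cR_N\cap\cR'_N|}\big]=e^t\sum_{k\ge0}(e^t-1)^k\,\Sigma_k ,
\]
which is bounded in $N$ for small $t>0$. Hence $\gamma_c>0$.\qed

\begin{thebibliography}{99}\small
\bibitem{BP} N.~Berger and Y.~Peres. Detecting the trail of a random walker in a random scenery. \emph{Electron. J. Probab.} 18, 2013.
\bibitem{BHTW} Q.~Berger, C.-H.~Huang, N.~Torri and R.~Wei. One-dimensional polymers in random environments: stretching vs.\ folding. \emph{Electron. J. Probab.} 27, no.~162, 2022.
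\bibitem{BL} Q.~Berger and H.~Lacoin. The high-temperature behavior for the directed polymer in dimension $1+2$. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 53, 2017.
\bibitem{BT10} Q.~Berger and F.~L.~Toninelli. On the critical point of the random walk pinning model in dimension $d=3$. \emph{Electron. J. Probab.} 15, 2010.
\bibitem{BTW} Q.~Berger, N.~Torri and R.~Wei. Non-directed polymers in heavy-tail random environment in dimension $d\ge2$. \emph{Electron. J. Probab.} 27, no.~148, 2022.
\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}, second edition. Wiley, 1999.
\bibitem{BS10} M.~Birkner and R.~Sun. Annealed vs quenched critical points for a random walk pinning model. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 46, 2010.
\bibitem{BHK} E.~Bolthausen, R.~van der Hofstad and G.~Kozma. Lace expansion for dummies. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 54, 2018. arXiv:1512.01481.
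\bibitem{Bou} N.~Bouchot. Scaling limit of a one-dimensional polymer in a repulsive i.i.d.\ environment. arXiv:2305.07727.
\bibitem{CS} Y.~Chino and A.~Sakai. The quenched critical point for self-avoiding walk on random conductors. \emph{J. Stat. Phys.} 163, 2016.
\bibitem{C17} F.~Comets. \emph{Directed Polymers in Random Environments}. Lecture Notes in Math.\ 2175, Springer, 2017.
\bibitem{CGGK} J.~T.~Cox, A.~Gandolfi, P.~S.~Griffin and H.~Kesten. Greedy lattice animals I: upper bounds. \emph{Ann. Appl. Probab.} 3, 1993.
\bibitem{GLT} G.~Giacomin, H.~Lacoin and F.~L.~Toninelli. Disorder relevance at marginality and critical point shift. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 47, 2011.
\bibitem{GJ} J.~Glimm and A.~Jaffe. Positivity of the $\phi^4_3$ Hamiltonian. \emph{Fortschr. Phys.} 21, 1973.
\bibitem{H19} C.-H.~Huang. The scaling limits for Wiener sausages in random environments. arXiv:1902.04930.
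\bibitem{JL} S.~Junk and H.~Lacoin. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.
\bibitem{K63} H.~Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4, 1963.
\bibitem{KMSS} K.~M.~Khanin, A.~E.~Mazel, S.~B.~Shlosman and Ya.~G.~Sinai. Loop condensation effects in the behavior of random walks. In \emph{The Dynkin Festschrift}, Birkh\"auser, 1994.
\bibitem{KW} D.~J.~Kleitman and K.~J.~Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.
\bibitem{L1} H.~Lacoin. Non-coincidence of quenched and annealed connective constants on the supercritical planar percolation cluster. \emph{Probab. Theory Related Fields} 159, 2014.
\bibitem{L2} H.~Lacoin. Existence of a non-averaging regime for the self-avoiding walk on a high-dimensional infinite percolation cluster. \emph{J. Stat. Phys.} 154, 2014.
\bibitem{LDM} P.~Le Doussal and J.~Machta. Self-avoiding walks in quenched random environments. \emph{J. Stat. Phys.} 64, 1991.
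\bibitem{MS} N.~Madras and G.~Slade. \emph{The Self-Avoiding Walk}. Birkh\"auser, 1993.
\bibitem{T96} M.~Talagrand. A new look at independence. \emph{Ann. Probab.} 24, 1996.
\bibitem{TW} N.~Torri and R.~Wei. Non-directed polymers in random environments with range penalties: the high dimensional case. arXiv:2509.17319.
\bibitem{V21} R.~Viveros. Directed polymer in $\gamma$-stable random environments. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 57, 2021.
\end{thebibliography}

\end{document}
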